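\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\cC}{\mathscr C}
\newcommand{\cCexp}{\mathscr C^{\mathrm{exp}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\RF}{\mathrm{RF}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{subsection}

\title[Integration in an explicit range of characteristics]{Integration of functions of motivic exponential class, uniform in an explicit range of characteristics}
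\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluckers and Halupczok proved that functions of motivic exponential class are stable under integration, uniformly in the non-archimedean local fields of characteristic zero. This is known to persist in positive characteristic above an unspecified bound that depends on the integrand. We determine the order of growth of this bound. Consider integrals in $m$ variables whose data are defined by $r$ nested valued field quantifiers and by polynomials of degree at most $d$ in each variable. Stability holds uniformly in all local fields of characteristic zero or greater than $\frac12(2d)^{2^{r+m}}$, whatever the coefficients. For $d\ge2$ it fails in every local field of positive characteristic at most $d^{m2^r}$. The same two bounds govern the primes at which higher residue rings are needed in characteristic zero.
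\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Following the work of Denef \cite{Denef} and Pas \cite{Pas}, Cluckers and Loeser \cite{CL08,CL10} constructed rings of functions on local fields which are closed under integration when the residue characteristic is large. Cluckers and Halupczok \cite[Theorem 4.1.1]{CH} extended this to all finite extensions $K$ of all $\QQ_p$. They show that a parameter integral of a function $f$ of class $\cCexp$ is again of class $\cCexp$, by a single formula valid for all such $K$ and all additive characters $\psi$ of a given conductor. The formula involves sums over the rings $\cO_K/N\cM_K$, for some integer $N$ depending on $f$.

The theorem also holds in positive characteristic above some bound $M$ depending on $f$; see \cite{CGH} and the recent survey \cite[Theorem 3.7]{Cl}. The extension to Mellin transforms in \cite{CLNV} has a restriction of the same kind. These works do not estimate $M$ or $N$, and they leave open whether small characteristic is a true obstruction.

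\subsection{}
We give explicit values for $M$ and $N$, and we show that the obstruction is real and has the same order of growth. Suppose that we integrate over $m$ valued field variables. Suppose also that the formulas describing $f$ have at most $r$ nested valued field quantifiers and involve polynomials of degree at most $d$ in each variable. Theorem \ref{main} gives one formula for the integral, valid in all local fields of characteristic zero or greater than
\[
M=\tfrac12(2d)^{2^{r+m}}.
\]
(If $f$ itself uses the ring $\cO_K/N_0\cM_K$, then $N_0$ must of course be nonzero in $K$.) The integer $N$ is an explicit power of the product of $N_0$ and the primes up to $M$. Neither bound depends on the coefficients, on the number of polynomials or parameters, or on the quantifiers over the value group and the residue rings.

For example, $\int_{\cO_K^m}\psi(P(y))\,|dy|$ is of class $\cCexp$ in the coefficients of a polynomial $P$ of degree $d$, as soon as the characteristic is zero or exceeds $\frac12(2d)^{2^m}$. If the residue characteristic exceeds this bound, then only sums over the residue field occur.

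\subsection{}
Conversely, let $d\ge 2$, $m\geq 1$ and let $p\le d^{m2^r}$ be prime. Theorem \ref{sharp} gives an integrand of the above complexity whose integral is not of class $\cCexp$ in any local field of characteristic $p$. In characteristic zero, its integral has no uniform expression with $N$ prime to $p$. In particular, the theorem of \cite{CH} is false in every local field of positive characteristic.

Let $M(n,d)$ be the best possible bound on the characteristic for $N_0=1$ and $r+m\le n$. Our two theorems and Bertrand's postulate give
\[
\tfrac12 d^{2^{n-1}}< M(n,d)\le \tfrac12(2d)^{2^n}\qquad(n\ge1,\ d\ge2).
\]
Thus the bound is optimal up to a constant factor in the exponent.

\subsection{}
Two things are not settled here. First, for quantifier free integrands our lower and upper bounds are $d^m$ and $\frac12(2d)^{2^m}$. We expect a bound that is singly exponential in $m$ in this case, but we have not been able to prove one. Secondly, our counterexample uses the requirement of \cite{CH} that one formula serves for all $\psi$. It says nothing about integrals without characters, such as Igusa's zeta function, in small characteristic.

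\subsection{}
The proof does not use the quantifier elimination or the cell decomposition on which \cite{CH} rests. We show that the leading terms of a family of polynomials closed under differentiation cut the line exactly into balls and points. This is a valued form of Thom's lemma from real algebraic geometry, see \cite{CR}. Whether given leading terms occur can be tested over the algebraic closure, by reducing a Chow form. Each variable then squares the degree, up to a factor $2$, as in Collins' decomposition \cite{Col} over the reals. The additive character is dealt with only once, after pushing the measure forward along the phase.

The use of roots of derivatives as centers goes back to Cohen \cite{Coh}; see also Flenner \cite{Fl}, whose elimination procedure is constructive. Brown \cite{Br} gave explicit bounds, by towers of exponentials, for the transfer of sentences. Our treatment of the value group in Section \ref{sec:vg} is a variant of the weak orthogonality of \cite[Section 5]{CH}. The formulas in the counterexample use repeated squaring of exponents, in the manner of Davenport and Heintz \cite{DH}.

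Sections \ref{sec:def} and \ref{sec:fun} contain the definitions, and Section \ref{sec:int} the results on integration. The technical tools are proved in Section \ref{sec:qe}, which is independent of Section \ref{sec:int}.

\section{Uniform definable sets and functions}\label{sec:def}

\subsection{Residue rings and leading terms}
By a local field we mean a non-archimedean local field $K$ with a chosen uniformizer $\varpi$. We write $\cO$ for its valuation ring, $\cM$ for the maximal ideal and $q$ for the size of the residue field. The absolute value, with $|\varpi|=q^{-1}$, is extended to an algebraic closure $\bar K$.

Let $n>0$ be an integer which is nonzero in $K$. Then $\RF_n=\cO/n\cM$ is a finite ring, equal to the residue field if $|n|=1$. For $a\in K^\times$, let $\ac_n(a)\in\RF_n$ be the class of $a\varpi^{-\ord a}$. We put $\ac_n(0)=0$ and, for convenience, $\ord 0=0$. For $\gamma\in\ZZ$, let $\cross_n(\gamma)\in\RF_n$ be the class of $\varpi^\gamma$ if $\gamma\ge0$, and zero otherwise. The class of $a\in\cO$ in $\RF_n$ is then $\cross_n(\ord a)\ac_n(a)$. Set
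\[
\rv_n(a)=(\ord a,\ac_n(a))\in\ZZ\times\RF_n .
\]
For $a,b\in\bar K$, write $a\sim_n b$ if $a=b=0$ or $|a-b|<|nb|$. This is an equivalence relation, and on $K$ it says that $\rv_n(a)=\rv_n(b)$.

\subsection{Formulas and their complexity}
We use the generalized Denef--Pas language of \cite{CH}, with some definable symbols added. Its sorts are $\VF$ for $K$, $\VG$ for $\ZZ$, and the $\RF_n$. It has the ring language on $\VF$ and on each $\RF_n$, the Presburger language on $\VG$, the maps $\ord$, $\ac_n$, $\cross_n$, and the projections $\RF_n\to\RF_{n'}$ for $n'\mid n$. The sorts $\VG$ and $\RF_n$ are called \emph{auxiliary}. So is a formula without terms of sort $\VF$.

Fix a class $\cK$ of local fields. We only use sorts $\RF_n$ with $n\ne0$ in every $K\in\cK$. A \emph{definable set} is a family of sets indexed by $K\in\cK$ and given by one formula. A \emph{definable function} is a family of functions with definable graph. We usually omit the index $K$.

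A formula has \emph{depth} $N$ if $n\mid N$ for every sort $\RF_n$ in it. It has \emph{type} $(r,d,N)$ if it has depth $N$, at most $r$ nested quantifiers over $\VF$, and all its polynomials in $\VF$-variables have degree at most $d$ in each variable. Variables designated as \emph{parameters} are never quantified or integrated, and they are exempt from all degree conditions.

\section{Functions of $\cC$-class and of $\cCexp$-class}\label{sec:fun}

\subsection{$\cC$-functions}
Let $\mathbb A=\ZZ[q,q^{-1},(1-q^{-i})^{-1}:i>0]$. For a definable set $X$, the ring $\cC(X)$ is generated by $\mathbb A$, by the functions $\alpha$ and $q^\alpha$ for definable $\alpha:X\to\VG$, and by the \emph{counts} $x\mapsto\#Z_x$. Here $Z$ is a definable subset of the product of $X$ with finitely many residue rings, and $Z_x$ is its fiber over $x$.

\subsection{$\cCexp$-functions}
Let $\cD_K$ be the set of additive characters of $K$ which are trivial on $\cM$ and nontrivial on $\cO$. A \emph{phase} on a definable set $Z$ is a family of maps $h:Z\to K/\cM$ such that the condition $z\in h(w)$ on $(w,z)\in Z\times\VF$ is definable. The ring $\cCexp(X)$ consists of the finite sums of functions
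\begin{equation}\label{eq:gen}
(K,\psi,x)\longmapsto f(x)\sum_{\xi\in Z_x}\psi(h(x,\xi)),\qquad\psi\in\cD_K,
\end{equation}
with $f\in\cC(X)$, $Z$ as above and $h$ a phase on $Z$.

A phase is \emph{lifted} if it has the form $h_0+\eta/n$ for definable functions $h_0:Z\to\VF$ and $\eta:Z\to\RF_n$. General phases are used in \cite{Cl}, and lifted phases in \cite{CH}. Our theorem accepts general phases and returns lifted ones, so it applies with either definition.

A function has \emph{type} $(r,d,N)$, or \emph{depth} $N$, if it has a presentation in which this holds for all formulas. These are the formulas for the domain, for the sets $Z$, for the graphs of the functions $\alpha$, and for the conditions $z\in h$. A polynomial phase needs no quantifier. A lifted phase needs at most one more valued field quantifier than the graphs of $h_0$ and $\eta$.

\subsection{Auxiliary and prepared functions}\label{sec:aux}
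A function on $\ZZ^a$ is \emph{Presburger constructible} if it lies in the ring generated by $\mathbb A$ and by the $\alpha$ and $q^\alpha$ with $\alpha$ Presburger definable.

Fix a depth $N$ and put $E=\ord N$. This is the largest $\gamma$ with $\cross_N(\gamma)\ne0$, so it is defined by an auxiliary formula. Let $u=(\gamma,\xi)$ be a tuple of auxiliary variables, with $\gamma$ in $\VG$ and $\xi$ in residue rings $\RF_n$, $n\mid N$. An \emph{auxiliary function} of $u$ is a finite sum of terms
\begin{equation}\label{eq:aux}
G(\gamma,E)\cdot\#Z_{\gamma,\xi},
\end{equation}
where $G$ is Presburger constructible and the count is given by an auxiliary formula of depth $N$. Auxiliary functions form a ring.

Let $v$ be a tuple of $\VF$-variables and let $\lambda\mid N$. A function of $(v,u)$ is \emph{$(D,\lambda)$-prepared} if it has the form
\[
F(\rv_\lambda P_1(v),\dots,\rv_\lambda P_s(v),u),
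\]
with $F$ auxiliary and with $P_i\in\ZZ[v]$ of degree at most $D$ in each variable. A prepared function is of $\cC$-class, of depth $N$, and Borel measurable. It remains prepared if we increase $D$ or replace $\lambda$ by a multiple dividing $N$.

\section{Integration of $\cC$- and $\cCexp$-functions}\label{sec:int}

\subsection{Integration}
We give $K$ the Haar measure for which $\cO$ has volume $1$. The auxiliary sorts carry the counting measure.

\begin{thm}[Stability under integration]\label{main}
Let $r,m\ge0$ and $d,N_0\ge1$ be integers, and put
\[
M=\tfrac12(2d)^{2^{r+m}},\qquad L=N_0\prod_{\ell\le M,\ \ell\text{ prime}}\ell,\qquad N=L^{6M^2}.
\]
Let $\cK$ be any class of local fields in which $L\neq 0$. Let $X$ and $Y$ be products of sorts, where $Y$ has $m$ factors $\VF$ and the coordinates of $X$ are parameters. Let $W\subset X\times Y$ be definable, and let $f\in\cCexp(W)$ have type $(r,d,N_0)$.

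Then there is $g\in\cCexp(X)$, of depth $N$ and with lifted phases, such that
\[
g_{K,\psi}(x)=\int_{W_{K,x}}f_{K,\psi}(x,y)\,|dy|
\]
for all $K\in\cK$, $\psi\in\cD_K$ and $x\in X_K$ for which the integrand is integrable. If $f\in\cC(W)$, one can take $g\in\cC(X)$.
\end{thm}

Every function considered in \cite{CH} has some type. So for the class of local fields of characteristic zero we recover \cite[Theorem 4.1.1]{CH}, now with explicit depth.

\begin{cor}[Fourier transformation]
Let $f\in\cCexp(X\times\VF^m)$ have type $(r,d,N_0)$. Suppose that $N_0$ and all primes up to $\frac12(4d)^{2^{r+m}}$ are nonzero in the fields of $\cK$. Then there is a function in $\cCexp(X\times\VF^m)$ which equals $\int f(x,y)\psi(y\cdot w)\,|dy|$ whenever $f(x,\cdot)$ is integrable.
\end{cor}

\begin{proof}
Substituting $z-y\cdot w$ for $z$ in the formulas for the phases shows that the integrand has type $(r,2d,N_0)$.
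\end{proof}

For the proof of Theorem \ref{main}, all auxiliary functions have depth $N$, and we put
\[
D_i=\tfrac12(2d)^{2^i},\qquad\lambda_i=L^{D_i}.
\]
Thus $D_0=d$, $D_{r+m}=M$, $D_{i+1}=2D_i^2$ and $\lambda_{i+1}=\lambda_i^{2D_i}$. Functions on $W$ are extended by zero.

\subsection{Integration without characters}

\begin{prop}\label{onevar}
Let $\varphi(v,y,u)$ be $(D,\lambda)$-prepared, where $y$ is one $\VF$-variable. Suppose that every prime up to $D$ divides $\lambda$, and that $\lambda^{2D}\mid N$. Then there is a $(2D^2,\lambda^{2D})$-prepared function of $(v,u)$ which equals $\int_K\varphi\,|dy|$ wherever $\varphi(v,\cdot,u)$ is integrable.
\end{prop}

\begin{proof}
Write $\varphi=F((\rv_\lambda P(v,y))_{P\in\cP},u)$. We may enlarge $\cP$ so that it contains $y$ and is closed under $\partial/\partial y$. For $\theta\in(\ZZ\times\RF_\lambda)^\cP$, let $B_\theta$ be the set of $y\in K$ with $\rv_\lambda P(v,y)=\theta_P$ for all $P$.

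By Lemma \ref{thom}, a nonempty $B_\theta$ is a point or a ball, and its volume is $q^{-1}|\lambda|\rho$. Here $\rho$ is the minimum of the nonnegative numbers $|P/P'|$ over the $P$ with $P'\neq0$ on $B_\theta$, so it can be read off from $\theta$. By Lemma \ref{sum}(1), this volume is an auxiliary function $V(\theta)$.

By Proposition \ref{step}, the condition $B_\theta\ne\emptyset$ is an auxiliary formula in $\theta$ and in the $\rv_{\lambda^{2D}}R(v)$, for finitely many polynomials $R$ of degree at most $2D^2$ in each variable. When $\varphi$ is integrable, its integral is the absolutely convergent sum
\[
\sum_\theta F(\theta,u)\,V(\theta)\,\mathbf 1_{B_\theta\ne\emptyset}.
\]
Now apply Lemma \ref{sum}(2) and (4) to the coordinates of $\theta$.
\end{proof}

\begin{cor}\label{noexp}
Let $\varphi$ be a $\cC$-function of type $(r,d,N_0)$ in $y\in Y$ and some further variables. Then $\int_Y\varphi\,|dy|$ agrees with an $(M,L^M)$-prepared function wherever $\varphi$ is integrable in $y$.
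\end{cor}

\begin{proof}
Apply Theorem \ref{qe} to each formula in a presentation of $\varphi$. The graph of a function $\alpha$ becomes an auxiliary formula evaluated at leading terms of polynomials. This formula defines a function on the auxiliary sorts, if we assign the value $0$ where it does not have a unique solution. So Lemma \ref{sum}(1) shows that $\varphi$ is $(D_r,\lambda_r)$-prepared.

Now integrate one coordinate at a time, using Fubini's theorem. Use Lemma \ref{sum}(2) and (4) for the auxiliary coordinates, and Proposition \ref{onevar} for the $m$ others.
\end{proof}

This proves Theorem \ref{main} for $f\in\cC(W)$.

\subsection{Integration with characters}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f=\sum_i f_i\sum_{\xi\in Z_{i,x,y}}\psi(h_i)$ as in \eqref{eq:gen}.

\emph{Step 1: pushing forward along the phases.} For $k\ge0$, let $\Omega_k\subset W$ be defined by the following conditions. The $\VF$-coordinates of $y$ have order at least $-k$. The $\VG$-coordinates of $y$, and all $\VG$-valued functions in the presentations of the $f_i$, lie in $[-k,k]$. The fibers $\Omega_{k,x}$ have finite measure and increase to $W_x$, and each $f_i$ is bounded on each of them. For $z\in K$, put
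\[
\mu(x,z,k)=\sum_i\int_{\Omega_{k,x}}f_i(x,y)\,\#\{\xi\in Z_{i,x,y}\mid z\in h_i(x,y,\xi)\}\,|dy|.
\]
This depends on $z$ only modulo $\cM$, and
\begin{equation}\label{eq:push}
\int_{\Omega_{k,x}}f\,|dy|=\sum_{z\in K/\cM}\mu(x,z,k)\psi(z),
\end{equation}
with absolute convergence.

The integrand defining $\mu$ has type $(r,d,N_0)$. By Corollary \ref{noexp}, $\mu$ is $(M,L^M)$-prepared, by polynomials $P_1,\dots,P_s$ in $z$ and the $\VF$-coordinates of $x$. Their degree in $z$ is at most $M$. We may assume that the list contains $z$ and is closed under $\partial/\partial z$. Note that it does not depend on $k$.

\emph{Step 2: reduction to a finite sum.} Let $T_x$ be the union of the balls $c+L^{-2M}\cO$, where $c$ runs over the roots in $K$ of those $P_j(x,\cdot)$ which are not identically zero. Let $z\in K\setminus T_x$. Lemma \ref{center}, applied with $\lambda=L$, gives $\rho(z)>|L|^{-M}$. By Lemma \ref{thom}, applied with $\lambda=L^M$, the function $\mu(x,\cdot,k)$ is then constant on $z+\cO$. Since $\psi$ is nontrivial on $\cO$, this coset contributes zero to \eqref{eq:push}.

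The set $T_x$ is a disjoint union of finitely many cosets $B$ of $L^{-2M}\cO$. For each $B$, let $j_B$ be the least $j$ such that $P_j(x,\cdot)$ is nonzero and has a root in $B$. Let $c_B$ be the average of the distinct roots of $P_{j_B}(x,\cdot)$ in $B$. Their number is at most $M$, hence divides $L^M$. So
\[
B\subset c_B+N_1^{-1}\cO,\qquad\text{where }N_1=L^{3M}.
\]
Put $C_{j,x}=\{c_B\mid j_B=j\}$, a set with at most $M$ elements. For $c\in C_{j,x}$, let $H_{j,x,c}$ be the set of $\eta\in\RF_{N_1}$ such that the coset $c+\eta/N_1+\cM$ lies in some $B$ with $j_B=j$ and $c_B=c$. These families of sets are definable, with depth $N$. Each coset of $\cM$ in $T_x$ arises from exactly one triple $(j,c,\eta)$. Therefore
\begin{equation}\label{eq:finite}
\int_{\Omega_{k,x}}f\,|dy|=\sum_{j=1}^s\ \sum_{c\in C_{j,x}}\ \sum_{\eta\in H_{j,x,c}}\nu(x,c,\eta,k)\,\psi(c+\eta/N_1),
\end{equation}
where, for arbitrary $c\in K$ and $\eta\in\RF_{N_1}$,
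\[
\nu(x,c,\eta,k)=q\int_{c+\eta/N_1+\cM}\mu(x,z,k)\,|dz|.
\]

The condition $z\in c+\eta/N_1+\cM$ is an auxiliary formula in $\eta$ and $\rv_{N_1}(N_1(z-c))$. We have $N_1^{2M}=N$, so Proposition \ref{onevar} applies with $D=M$ and $\lambda=N_1$. It gives
\[
\nu(x,c,\eta,k)=F(\rv_NR(x,c),u,\eta,k).
\]
Here $F$ is auxiliary, $R$ is a tuple of polynomials, and $u$ is the tuple of auxiliary coordinates of $x$.

\emph{Step 3: removing the truncation.} By Lemma \ref{sum}(3), there are $k_0>0$ and auxiliary functions $F_{a,b}$ such that
\[
F(\,\cdot\,,k_0k)=\sum_{a,b}F_{a,b}(\,\cdot\,)\,k^aq^{bk}
\]
for large $k$, pointwise in the other variables. Let $g_{a,b}$ be the right side of \eqref{eq:finite} with $F$ replaced by $F_{a,b}$. For fixed $K$ and $x$, that sum is finite and its index set does not depend on $k$. Hence, for large $k$,
\[
\int_{\Omega_{k_0k,x}}f\,|dy|=\sum_{a,b}g_{a,b}(x)\,k^aq^{bk}.
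\]
If $f(x,\cdot)$ is integrable, the left side tends to $\int_{W_x}f\,|dy|$. The functions $k^aq^{bk}$ have distinct orders of growth, so the limit must be $g_{0,0}(x)$. We take $g=g_{0,0}$.

\emph{Step 4: $g$ has the required form.} Fix $j$, and let $Q(z)=\prod_{c\in C_{j,x}}(z-c)$. To $c\in C_{j,x}$ attach the tuple
\[
\big((\rv_NQ^{(i)}(c))_{0\le i\le M},\ \rv_NR(x,c)\big).
\]
Split it into its $\VG$-part $\gamma(c)$ and its residue ring part $\xi(c)$. Since $c$ is a simple root of $Q$, Lemma \ref{thom} shows that this tuple determines $c$.

List the at most $M$ values of $\gamma(c)$ in lexicographic order. This gives definable functions $\gamma_1(x),\gamma_2(x),\dots$ on definable subsets of $X$. Among the $c$ with $\gamma(c)=\gamma_l(x)$, the element $c$ is a definable function $h_l(x,\xi)$ of $x$ and $\xi=\xi(c)$. The corresponding part of $g$ is a sum, over $(\xi,\eta)$ in a definable set, of
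\[
F'(\gamma_l(x),\xi,u,\eta)\,\psi(h_l(x,\xi)+\eta/N_1),
\]
with $F'$ auxiliary. Expand $F'$ as in \eqref{eq:aux}. Each Presburger constructible factor depends only on $x$, and is in $\cC(X)$. Each count can be absorbed by adding residue ring variables to the summation. The result is a finite sum of terms \eqref{eq:gen}, of depth $N$ and with lifted phases.
\end{proof}

\subsection{Failure in small characteristic}

\begin{thm}\label{sharp}
Let $d\ge2$, $r\ge0$, $m\ge1$, and let $p\le d^{m2^r}$ be prime. There are a definable set $W\subset\VF\times\cO^m$ and a bounded $f\in\cCexp(W)$ of type $(r,d,1)$, defined over all local fields, such that $I(x)=\int_{W_x}f(x,y)\,|dy|$ has the following properties.
\begin{enumerate}
\item If $K$ is any local field of characteristic $p$, then $I$ is not of class $\cCexp$ over $\{K\}$.
\item Over the class of totally ramified finite extensions of $\QQ_p$, the function $I$ has no $\cCexp$-presentation of depth prime to $p$.
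\end{enumerate}
Both statements remain true after any expansion of the language on the given sorts.
\end{thm}

\begin{proof}
Put $B=d^{2^r}$ and write $p=\sum_{j=1}^ma_jB^{j-1}$ with $0\le a_j\le B$. Let
\[
W=\{(x,y)\in\VF\times\cO^m\mid x(y_{j+1}-y_j^B)\in\cM\text{ for }1\le j<m\}
\]
and $f=\psi(xy_1^{a_1}\cdots y_m^{a_m})$.

To bound the type, let $\phi(t)$ be a formula of type $(0,1,1)$, possibly with further variables. Let $y^a$ be a monomial in new variables, with all exponents at most $d^{2^r}$. We claim that $\phi(y^a)$ is equivalent to a formula of type $(r,d,1)$. This is clear for $r=0$. For $r>0$, put $C=d^{2^{r-1}}$ and write $a=a'+Ca''$ with all entries of $a'$ and $a''$ in $[0,C]$. Then $\phi(y^a)$ is equivalent to
\[
\exists w\,\big(w=y^{a''}\wedge\phi(w^Cy^{a'})\big),
\]
and induction applies to both conjuncts. The claim covers the conditions defining $W$ and the phase, so $f$ has type $(r,d,1)$.

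Now let $n\ge1$, let $K$ satisfy $p\in\varpi^{pn}\cO$, and take $x=\varpi^{1-pn}$. On $W_x$ we have $y_{j+1}\equiv y_j^B$ modulo $\varpi^{pn}$, so the phase is $xy_1^p$ modulo $\cM$. The map $\cO\to K/\cM$, $y\mapsto xy^p$, is additive, with kernel $\varpi^n\cO$. Its image $H$ has $q^n$ elements. The nonzero ones have order at most $1-p<0$, so the elements of $H$ are distinct modulo $\cO$. We get
\[
I_{K,\psi}(x)=q^{-(m-1)pn-n}\sum_{h\in H}\psi(h).
\]

Suppose that $I_{K,\psi}(x)=\sum_{i=1}^Sb_i\psi(z_i)$ for all $\psi\in\cD_K$, with $b_i\in\mathbb C$ and $z_i\in K/\cM$ independent of $\psi$. Fix $\psi_0\in\cD_K$ and take $\psi=\psi_0\chi$, where $\chi$ runs over the characters of $K/\cO$. The functions $\chi\mapsto\chi(z)$, for $z\in K/\cO$, are linearly independent. So every element of $H$ is congruent modulo $\cO$ to some $z_i$, and $S\ge q^n$.

A $\cCexp$-presentation gives such an expression with $S$ bounded in terms of the sizes of the residue rings that it uses. This does not depend on the language. In (1) these rings are fixed and finite, and $n$ is arbitrary. In (2) they all equal $\mathbb F_p$, and we may take $n=\lfloor\ord(p)/p\rfloor$, which is unbounded. Both cases give a contradiction.
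\end{proof}

\section{Quantifier elimination and related results}\label{sec:qe}

\subsection{Thom's lemma and rational points}
Let $K$ be a local field and $D\ge1$. Let $\lambda$ be a positive integer which is nonzero in $K$ and divisible by every prime up to $D$. Then $j!$ divides $\lambda^{j-1}$ for $1\le j\le D$.

Let $\cP\subset K[y]$ be a finite set of polynomials of degree at most $D$, not all constant, which is closed under differentiation. For $y\in\bar K$, put
\begin{align*}
\rho(y)&=\min\{|P(y)/P'(y)|:P\in\cP,\ P'(y)\ne0\},\\
B(y)&=\{y'\in\bar K\mid P(y')\sim_\lambda P(y)\text{ for all }P\in\cP\}.
\end{align*}
If $\rho(y)>0$, then no nonzero $P\in\cP$ vanishes at $y$, as one sees by induction on the degree of $P$.

\begin{lem}\label{thom}
We have $B(y)=\{y\}\cup\{y'\in\bar K:|y'-y|<|\lambda|\rho(y)\}$. If $y'\in B(y)\setminus\{y\}$ and $P\in\cP$ is nonconstant, then
\begin{equation}\label{eq:jac}
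|P(y')-P(y)|=|y'-y|\,|P'(y)|\ne0.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta=y'-y\ne0$, and let $P\in\cP$ be nonzero of degree $e$. We show by induction on $e$ that the following conditions are equivalent, and that they imply \eqref{eq:jac} if $e\ge1$:
\begin{enumerate}
\item[(a)] $P^{(j)}(y')\sim_\lambda P^{(j)}(y)$ for $0\le j<e$;
\item[(b)] $|\delta P^{(j+1)}(y)|<|\lambda P^{(j)}(y)|$ for $0\le j<e$.
\end{enumerate}
There is nothing to prove for $e=0$. Let $e\ge1$. By induction, either condition implies (b) for $P'$. Hence $P'(y)\ne0$, and for $2\le j\le e$,
\[
|P^{(j)}(y)\delta^j/j!|<|\delta P'(y)|\,|\lambda^{j-1}/j!|\le|\delta P'(y)|.
\]
Taylor's formula now gives \eqref{eq:jac}. In view of \eqref{eq:jac}, the cases $j=0$ of (a) and (b) are equivalent. This completes the induction.

Finally, (b) holds for all nonzero $P\in\cP$ exactly when $|\delta|<|\lambda|\rho(y)$.
\end{proof}

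\begin{lem}\label{rational}
Let $t_P\in K$ for $P\in\cP$. If the set
\[
U=\{y\in\bar K\mid P(y)\sim_\lambda t_P\text{ for all }P\in\cP\}
\]
is nonempty, then it meets $K$.
\end{lem}

\begin{proof}
Take $y\in U$, so that $U=B(y)$. Let $P$ attain the minimum $\rho(y)$. We claim that $P-t_P$ has exactly one root $y_1$ in $U$, and that this root is simple.

If $\rho(y)=0$, then $U=\{y\}$ and $t_P=P(y)=0$, so the claim holds. Suppose that $\rho(y)>0$. By the Newton polygon, $P-t_P$ has a root $y_1\in\bar K$ with
\[
|y_1-y|\le|P(y)-t_P|/|P'(y)|<|\lambda|\rho(y).
\]
So $y_1\in U$, and $P'(y_1)\sim_\lambda P'(y)\ne0$. Uniqueness follows from \eqref{eq:jac} at $y_1$.

The set $U$ is stable under the automorphisms of $\bar K$ over $K$. Thus $y_1$ is separable over $K$ and fixed by them, so $y_1\in K$.
\end{proof}

\begin{lem}\label{center}
For each $y\in K$, some nonzero polynomial in $\cP$ has a root $c\in K$ with $|c-y|\le|\lambda|^{-D}\rho(y)$.
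\end{lem}

\begin{proof}
If $\rho(y)=0$, take $c=y$. Otherwise let $P$, of degree $e$, attain the minimum $\rho(y)$, and put $\rho_i=|P^{(i)}(y)/P^{(i+1)}(y)|$ for $0\le i<e$. Let $j<e$ be maximal with $\rho_j\le|\lambda|^{-j}\rho(y)$. Then $\rho_j<|\lambda|\rho_i$ for $j<i<e$.

Put $Q=P^{(j)}$ and $t=-Q(y)/Q'(y)$. We have
\[
Q(y+tw)/Q(y)=1-w+\sum_{i=2}^{e-j}b_iw^i,
\]
where
\[
|b_i|=\frac{\rho_j^{\,i-1}}{\rho_{j+1}\cdots\rho_{j+i-1}\,|i!|}<\frac{|\lambda|^{i-1}}{|i!|}\le1.
\]
Hensel's lemma gives a root $w\in1+\cM$. Then $c=y+tw$ is a root of $Q$ with $|c-y|=\rho_j$.
\end{proof}

\subsection{Quantifier elimination with bounds}
Let $\Lambda=(\Lambda_0,\dots,\Lambda_s)$ and $\Lambda'=(\Lambda'_0,\dots,\Lambda'_s)$ be indeterminates. For a polynomial $\Xi(\Lambda,\Lambda')$ over $\bar K$, let $\|\Xi\|$ be the largest absolute value of a coefficient. Let $\Xi^\circ$ be the result of setting $\Lambda_0=\Lambda'_0=0$. We write $\Res_e$ for the resultant of two polynomials in $y$, both of formal degree $e$.

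\begin{lem}\label{chow}
Let $Q_1,\dots,Q_s\in\bar K[y]$ have maximal degree $e\ge1$, and put
\[
\Xi=\Res_e\Big(\Lambda_0+\sum_i\Lambda_iQ_i,\ \Lambda'_0+\sum_i\Lambda'_iQ_i\Big).
\]
Then $\Xi\ne0$. There is $y\in\bar K$ with $\max_i|Q_i(y)|<1$ if and only if $\|\Xi^\circ\|<\|\Xi\|$.
\end{lem}

\begin{proof}
The resultant of a polynomial of degree $e$ with the constant $1$ is nonzero, so $\Xi\ne0$. Scale $\Xi$ to have norm $1$, and let $\bar\Xi$ be its reduction. The inequality says that $\bar\Xi^\circ=0$.

Suppose that $y$ exists. Then $\Xi$ vanishes under the substitution $\Lambda_0=-\sum\Lambda_iQ_i(y)$, $\Lambda_0'=-\sum\Lambda'_iQ_i(y)$. Reducing this identity gives $\bar\Xi^\circ=0$.

Conversely, suppose that $\bar\Xi^\circ=0$. We have $\Xi(\Lambda+c\Lambda',\Lambda')=\Xi(\Lambda,\Lambda')$ for all $c$. If $\Lambda_0$ divided $\bar\Xi$, then so would $\Lambda_0+\bar c\Lambda_0'$ for every $\bar c$ in the infinite residue field of $\bar K$, which is impossible. So we can choose $a_1,\dots,a_s\in\bar K$, of absolute value at most $1$, with $\bar\Xi(0,\bar a,\Lambda')\ne0$. After perturbing $a$ within its residue class, $A=\sum a_iQ_i$ has degree $e$.

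Up to a constant, $\Xi(0,a,\Lambda')$ is the product of the linear forms $\Lambda'_0+\sum\Lambda'_iQ_i(y)$ over the roots $y$ of $A$. Scale each form to have norm $1$. By Gauss' lemma, $\bar\Xi(0,\bar a,\Lambda')$ is a nonzero multiple of the product of their reductions. It is divisible by $\Lambda_0'$, so one of these reductions is a multiple of $\Lambda_0'$. The corresponding root satisfies $\max_i|Q_i(y)|<1$.
\end{proof}

\begin{prop}\label{step}
Let $P_1,\dots,P_s\in\ZZ[v,y]$ have degree at most $D$ in each variable. Suppose that the list contains $y$ and is closed under $\partial/\partial y$. Let $\lambda$ be divisible by every prime up to $D$, and put $\lambda'=\lambda^{2D}$.

Then there are a finite tuple $R$ of polynomials in $\ZZ[v]$, of degree at most $2D^2$ in each variable, and an auxiliary formula $\Psi$ of depth $\lambda'$, such that
\[
\exists y\ \bigwedge_i\rv_\lambda P_i(v,y)=\theta_i\quad\Longleftrightarrow\quad\Psi(\theta,\rv_{\lambda'}R(v))
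\]
in every local field in which $\lambda\ne0$.
\end{prop}

\begin{proof}
For $1\le e\le D$, let $P_{i,e}$ be the part of $P_i$ of degree at most $e$ in $y$, and put
\[
S_e=\Res_e\Big(\Lambda_0+\sum\Lambda_iP_{i,e},\ \Lambda'_0+\sum\Lambda'_iP_{i,e}\Big).
\]
Let $R$ consist of the coefficients of the $P_i$ with respect to $y$, and of the coefficients of the $S_e$ with respect to $\Lambda,\Lambda'$. The resultant is homogeneous of total degree $2e$, which gives the degree bound.

By auxiliary case distinctions we may fix the maximal degree $e\ge1$ of the $P_i(v,\cdot)$, and the set $I$ of those $i$ with $\theta_i\ne(0,0)$. We may also assume that $\theta_i$ has a unit as second component for $i\in I$, since otherwise no $y$ exists. Choose any $t_i\in K$ with $\rv_\lambda t_i=\theta_i$. For $k\in\ZZ$, put $w_i=t_i$ if $i\in I$ and $w_i=\varpi^k$ otherwise. Let
\[
Q_i=(P_i(v,\cdot)-t_i)/(\lambda w_i).
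\]

By Lemma \ref{rational}, the left side of the equivalence holds if and only if some $y\in\bar K$ satisfies $P_i(v,y)\sim_\lambda t_i$ for all $i$. We claim that this is equivalent to
\begin{equation}\label{eq:k}
\text{for every $k$, there is $y_k\in\bar K$ with }\max_i|Q_i(y_k)|<1.
\end{equation}
One implication is clear. So is the other if $P_i(v,\cdot)=0$ for all $i\notin I$. If instead $P_i(v,\cdot)\ne0$ for some $i\notin I$, then $P_i(v,y_k)\to0$ as $k\to+\infty$. A subsequence of the $y_k$ then converges to a root $y$ of this polynomial. Since balls are closed, this $y$ satisfies all the conditions.

It remains to express the criterion of Lemma \ref{chow} for these $Q_i$ by an auxiliary formula. In $S_e(v)$, replace $\Lambda_i,\Lambda_i'$ by $\Lambda_i/w_i,\Lambda'_i/w_i$ for $i\ge1$. Divide by a power of $\varpi$ to obtain a polynomial $S$ of norm $1$. Consider the linear map
\[
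A(\Lambda)=\Big(\lambda\Lambda_0-\sum_{i\in I}\Lambda_i,\ \Lambda_1,\dots,\Lambda_s\Big).
\]
Then $\Xi=S(A\Lambda,A\Lambda')$ is a nonzero multiple of the polynomial of Lemma \ref{chow}. Both $A$ and $\lambda A^{-1}$ have integer entries, and $S$ is homogeneous of degree $2e$. Hence
\[
1\ge\|\Xi\|\ge|\lambda|^{2e}\ge|\lambda'|.
\]
So $\|\Xi^\circ\|<\|\Xi\|$ holds if and only if, in $\RF_{\lambda'}$, the coefficients of $\Xi^\circ$ generate a strictly smaller ideal than those of $\Xi$. This is a first order condition on the images in $\RF_{\lambda'}$ of the coefficients of $S$.

Each coefficient of $S$ is a member of $R(v)$ times a Laurent monomial in the $w_i$ and a power of $\varpi$. The exponent of $\varpi$ is a Presburger function of the orders, once we know which members of $R(v)$ vanish. Using $\cross_{\lambda'}$, the image of the coefficient is therefore given by an auxiliary formula in $\rv_{\lambda'}R(v)$, $k$ and the $\rv_{\lambda'}t_i$.

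Every lift of $\theta_i$ to $\ZZ\times\RF_{\lambda'}$, for $i\in I$, comes from some choice of $t_i$. The truth of \eqref{eq:k} is independent of this choice. So we let $\Psi$ say that there are such lifts for which the condition on ideals holds for all $k$.
\end{proof}

\begin{thm}\label{qe}
Put $D_i=\frac12(2d)^{2^i}$. Let $L$ be divisible by $N_0$ and by every prime up to $D_r$, and put $\lambda_i=L^{D_i}$. In the local fields where $L\ne0$, each formula $\phi(v,u)$ of type $(r,d,N_0)$ is uniformly equivalent to a formula
\[
\Phi(\rv_{\lambda_r}R(v),u).
\]
Here $\Phi$ is auxiliary of depth $\lambda_r$, and $R$ is a tuple of polynomials in $\ZZ[v]$ of degree at most $D_r$ in each variable.
\end{thm}

\begin{proof}
We use induction on $r$. Atomic formulas have the stated form, and the form is preserved by connectives and auxiliary quantifiers. It remains to treat
\[
\exists y\,\Phi(\rv_{\lambda_{r-1}}P(v,y),u),
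\]
where the tuple $P$ has degree at most $D_{r-1}$ in each variable. Add $y$ to $P$ and close the list under $\partial/\partial y$. By Proposition \ref{step}, the formula is equivalent to
\[
\exists\theta\,\big(\Phi(\theta,u)\wedge\Psi(\theta,\rv_{\lambda_r}R(v))\big).\qedhere
\]
\end{proof}

\subsection{Summation over the value group}\label{sec:vg}
We fix $N$ and keep the notation of Section \ref{sec:aux}. All auxiliary formulas have depth $N$, and all statements are uniform in the local fields with $N\ne0$. For an integer $A\geq1$, let $J_A$ be the interval $[-A(E+1),A(E+1)]$ in $\ZZ$.

We use Presburger quantifier elimination and the fact that Presburger definable functions are piecewise affine. We also use the following case of \cite[Theorem-Definition 4.5.1]{CL08}: if $G(\gamma,\delta)$ is Presburger constructible, then so is $(\gamma,k)\mapsto\sum_{|\delta|\le k}G(\gamma,\delta)$.

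\begin{lem}\label{sep}
Each auxiliary formula $\phi(\gamma,\xi)$ is equivalent to a formula $\Phi(\pi(\gamma,E),\xi)$, where $\Phi$ is auxiliary and $\pi$ is a Presburger definable map with values in some $J_A^n$.
\end{lem}

\begin{proof}
We use induction on $\phi$. For an atomic Presburger formula, let $\pi$ be its truth value. In an atomic formula on a residue ring, $\gamma$ occurs only in terms $\cross_{n}(t(\gamma))$, and we may truncate $t$ to $[-1,E+1]$. Connectives and quantifiers over residue rings cause no difficulty.

For a quantifier over $\VG$, rewrite $\exists\delta\,\Phi(\pi(\gamma,\delta,E),\xi)$ as
\[
\exists j\in J_A^n\ \big(\Phi(j,\xi)\wedge\exists\delta\ \pi(\gamma,\delta,E)=j\big).
\]
The second conjunct is a Boolean combination of inequalities and congruences between affine forms $\ell(\gamma,E)$ and linear forms $\ell'(j)$. For $j\in J_A^n$, its truth depends on $\gamma$ only through the residues of the $\ell(\gamma,E)$ modulo a fixed integer and their truncations to a sufficiently large $J_{A'}$. Take these data as the new map $\pi$.
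\end{proof}

\begin{lem}\label{sum}
\leavevmode
\begin{enumerate}
\item If $\alpha$ is a $\VG$-valued function defined by an auxiliary formula, then $\alpha$ and $q^\alpha$ are auxiliary functions.
\item The sum of an auxiliary function over a residue ring variable is auxiliary.
\item Let $F(u,k)$ be auxiliary, with $k$ in $\VG$. There are an integer $k_0>0$ and finitely many auxiliary functions $F_{a,b}(u)$, with $a\ge0$ and $b\in\ZZ$, such that for each $K$ and $u$ and all sufficiently large $k$,
\[
F(u,k_0k)=\sum_{a,b}F_{a,b}(u)\,k^aq^{bk}.
\]
\item Let $F(u,\delta)$ be auxiliary, with $\delta$ in $\VG$. There is an auxiliary function which equals $\sum_{\delta\in\ZZ}F(u,\delta)$ wherever this sum converges absolutely.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that every function of the form
\begin{equation}\label{eq:J}
\sum_{j\in J_A^n}G(\gamma,E,j)\,\#Z_{\gamma,\xi,j}
\end{equation}
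is auxiliary, where $G$ is Presburger constructible and $Z$ is given by an auxiliary formula.

Work on Presburger pieces, absorbed into $Z$, on which the Presburger functions $\beta$ occurring in $G$ are affine. Since $j\in J_A^n$, we can write $\beta=\beta_0(\gamma,E)+b$, where $\beta_0$ is Presburger definable and $0\le b\le A'(E+1)$ for a fixed $A'$. Write $b$ definably as a sum of $A'$ integers $b_i\in[0,E+1]$. Then
\[
b_i=\#\{\cross_N(t)\mid0\le t<b_i\},\qquad q^{b_i}=\#\big(\cross_N(E+1-b_i)\RF_N\big).
\]
After expanding $G$, we may thus assume that it does not depend on $j$. Finally, $J_A$ is covered by a fixed number of disjoint translates of $[0,E]$, and $\cross_N$ is injective on $[0,E]$. So the sum over $j$ of a count is a finite sum of counts. This shows that \eqref{eq:J} is auxiliary.

Conversely, apply Lemma \ref{sep} to the count in \eqref{eq:aux}, and include the condition $\pi(\gamma,E)=j$ in $G$. This shows that every auxiliary function is a finite sum of functions \eqref{eq:J} in which $Z$ does not depend on $\gamma$.

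(1) By Lemma \ref{sep}, the graph $\delta=\alpha(\gamma,\xi)$ is given by $\Phi(\pi(\gamma,\delta,E),\xi)$. Let $\alpha'(\gamma,E,j)$ be the solution $\delta$ of $\pi(\gamma,\delta,E)=j$ if there is exactly one, and $0$ otherwise. For given $(\gamma,\xi)$, exactly one $j$ satisfies $\Phi(j,\xi)$ and lies in the image of $\pi(\gamma,\cdot,E)$. For this $j$ we have $\alpha=\alpha'(\gamma,E,j)$. So $\alpha$ and $q^\alpha$ have the form \eqref{eq:J}.

(2) This is immediate from \eqref{eq:aux}.

(3) Write $F$ as a sum of functions \eqref{eq:J} with $Z$ independent of the $\VG$-variables. Choose Presburger pieces on which all Presburger functions occurring in $G$ are affine, and let $k_0$ be a common multiple of all moduli and denominators involved. For fixed $(\gamma,E,j)$, the point $(\gamma,k_0k,E,j)$ lies in a single piece for all large $k$. Which piece this is, is a Presburger condition on $(\gamma,E,j)$. On that piece each of the functions has the form $\beta_0(\gamma,E,j)+bk$ with $b\in\ZZ$. Hence
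\[
G(\gamma,k_0k,E,j)=\sum_{a,b}G_{a,b}(\gamma,E,j)\,k^aq^{bk}
\]
for large $k$, with $G_{a,b}$ Presburger constructible. For each $K$ there are only finitely many $j$, and the $G_{a,b}$ again give functions of the form \eqref{eq:J}.

(4) Write $F$ as in the proof of (3). By the quoted result of \cite{CL08}, the partial sum $\sum_{|\delta|\le k}F(u,\delta)$ is a sum of functions \eqref{eq:J}, so it is auxiliary in $(u,k)$. Apply (3) to it. Wherever the partial sums converge, their limit is the coefficient with $a=b=0$.
\end{proof}

\end{document}
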